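# A short proof of the causal unfolding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Visme and Winskel proved that the causal unfolding, built from prime extremal realisations, is pseudo right adjoint to the embedding of event structures with equivalence into equivalence families. We give a short, self-contained proof of their theorem in full generality. It rests on two inductions about one poset: every causal history lifts to it, and every partial self-map preserving labels and down-sets is a partial identity. These two facts replace the structure theory of extremal realisations on which the published proof depends.

## 1. Introduction

**Previous work.** The causal unfolding turns a system with disjunctive causes into a prime event structure with an equivalence on events. It is due to de Visme and Winskel [2, 3, 4, 5]. Its universal property is the main theorem of their journal paper [1, Theorem 5.2], whose proof is the simplest I know of. Related constructions in [8, 9] concern different categories.

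The proof in [1] has three stages.

1. It develops a structure theory of realisations. This includes coarsening to an extremal realisation (Lemma 4.1), an exchange lemma for projections and total maps (Lemma 4.2), and their consequences (Corollaries 4.3 and 4.4, Lemmas 4.5 and 4.7).
2. It identifies the configurations of the unfolding with the extremal realisations (Proposition 5.1).
3. It builds the mediating map by induction on depth. Each step adjoins a top to an extremal realisation, coarsens the result and projects it.

**What is new.** The theorem is theirs; the contribution here is a simpler proof. We prove two lemmas about an explicit poset $U$, and neither mentions extremality.

- Lemma 1, a lifting property, gives the universal property of $U$. Applied to a realisation, the same lemma shows that every extremal realisation is isomorphic to a configuration of $U$.
- Lemma 2, whose proof is one chain of inclusions, gives the converse and determines all maps between configurations.

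Thus $U$ is the unfolding as defined in [1]. We never factor a map of realisations, modify the order of a realisation, or glue realisations together. No result of [1] is used. Section 4 also shows that the theorem is equivalent, over ZF, to choice for families of finite sets.

**Credit for ingredients.** Naming an event by its label and its predecessors is standard for unfoldings [6, 7]. Our minimality condition is condition (i) of [1, Lemma 4.6], a characterisation derived there from the structure theory. Our Lemma 1 is a stripped-down form of the induction in stage 3. According to [1], an inductive characterisation of the unfolding appears in [4, §5.2.2]. I have not been able to consult that section, and I claim no novelty for describing the unfolding inductively.

## 2. Definitions and statement

The definitions are those of [1].

In a poset, $[X]$ is the down-closure of $X$. We write $[r]=[\{r\}]$ and $[r)=[r]\setminus\{r\}$. A *down-set* is a down-closed subset. A poset is *finitary* if every $[r]$ is finite. For a partial function $f$, the set $fX$ is the image of those elements of $X$ on which $f$ is defined. We say that $f$ *preserves down-sets* if the image of every down-set is a down-set.

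**Equivalence families.** A *family of configurations* is a nonempty family of sets $\mathcal A$ satisfying two conditions.

- **(Unions)** If $\mathcal X\subseteq\mathcal A$ and every finite subfamily of $\mathcal X$ has an upper bound in $(\mathcal A,\subseteq)$, then $\bigcup\mathcal X\in\mathcal A$. In particular, $\emptyset\in\mathcal A$.
- **(Securing)** If $a\in x\in\mathcal A$, there are $a_1,\dots,a_n=a$ in $x$ with $\{a_1,\dots,a_i\}\in\mathcal A$ for all $i\le n$.

An *equivalence family* (ef) is such a family with an equivalence relation $\equiv$ on $A=\bigcup\mathcal A$. A *map* $f:\mathcal A\to\mathcal B$ is a partial function $A\rightharpoonup B$ such that:

- **(M1)** if $x\in\mathcal A$, then $fx\in\mathcal B$;
- **(M2)** if $a\equiv a'$, then $f(a)$ and $f(a')$ are both undefined, or both defined and equivalent;
- **(M3)** if $a,a'\in x\in\mathcal A$ and $f(a)\equiv f(a')$, then $a\equiv a'$.

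For parallel maps, $f\equiv f'$ means that they have the same domain of definition and equivalent values.

**Event structures with equivalence.** An *ese* is a finitary poset $Q$ with an equivalence relation $\equiv$ and a nonempty family $\mathrm{Con}$ of finite subsets. The family $\mathrm{Con}$ contains the singletons, is closed under subsets, and contains $X\cup\{q\}$ whenever $q\le q'\in X\in\mathrm{Con}$.

A *configuration* is a down-set whose finite subsets all lie in $\mathrm{Con}$. Each $[q]$ is a configuration. The configurations, with $\equiv$, form an ef $I(Q)$. A map of ese's $Q\to Q'$ is by definition a map $I(Q)\to I(Q')$, so we omit $I$ on maps.

**Realisations.** A *realisation* of $\mathcal A$ is a finitary poset $R$ with a total labelling $\rho:R\to A$ such that $\rho y\in\mathcal A$ for every down-set $y$. A *map of realisations* is a partial surjection that preserves down-sets and, where defined, labels. Write $R'\preceq R$ if there is a map from $R$ to $R'$. Since down-sets determine the order, the isomorphisms are the label-preserving order isomorphisms.

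A realisation is *extremal* if every total map of realisations out of it is an isomorphism. It is *prime extremal* if it also has a greatest element. The label of that element is written $\mathrm{top}(R)$.

**The causal unfolding.** The events of $\mathrm{er}(\mathcal A)$ are representatives of the isomorphism classes of prime extremals, one from each class, ordered by $\preceq$. A finite set $X$ of events is in $\mathrm{Con}$ if and only if $\mathrm{top}\,[X]\in\mathcal A$. Finally, $p\equiv p'$ if and only if $\mathrm{top}(p)\equiv\mathrm{top}(p')$.

> **Theorem** (de Visme–Winskel). Let $\mathcal A$ be an ef. Then $\mathrm{er}(\mathcal A)$ is an ese, and $\varepsilon=\mathrm{top}$ is a map $I(\mathrm{er}(\mathcal A))\to\mathcal A$.
>
> For every ese $Q$ and every map $f:I(Q)\to\mathcal A$, there is a map $h:Q\to\mathrm{er}(\mathcal A)$ with $\varepsilon h=f$. Every map $h':Q\to\mathrm{er}(\mathcal A)$ with $\varepsilon h'\equiv f$ satisfies $h'\equiv h$.

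This universal property is the sense in which $\mathrm{er}$ is pseudo right adjoint to $I$. The maps may be partial, and $\mathcal A$ and $Q$ may have any cardinality.

## 3. Proof

### The poset $U$

The elements of $U$ will be pairs $(X,a)$, where $X$ is a set of earlier pairs and $a\in A$. The *label* of a pair is $\ell(X,a)=a$.

Call a set $X$ of pairs *closed* if $(Y,b)\in X$ implies $Y\subseteq X$. Call $X$ a *support* of $a\in A$ if

$$X\text{ is finite and closed, and }\ \ell X\cup\{a\}\in\mathcal A .$$

A support of $a$ is *minimal* if no proper subset is a support of $a$. Put

$$U_0=\emptyset,\qquad U_{n+1}=\{(X,a): a\in A,\ X\subseteq U_n\text{ is a minimal support of }a\},\qquad U=\bigcup_n U_n .$$

The sets $U_n$ increase and supports are finite. Hence $(X,a)\in U$ exactly when $X\subseteq U$ is a minimal support of $a$.

Order $U$ by declaring $v<(X,a)$ when $v\in X$. This relation is transitive because $X$ is closed. It is irreflexive because the members of $X$ appear at an earlier stage than $(X,a)$. So $U$ is a finitary poset whose down-sets are its closed subsets, and every $u\in U$ satisfies

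$$u=\big([u),\,\ell(u)\big)\qquad\text{and}\qquad \ell[u]\in\mathcal A .$$

For example, suppose $a$ and $b$ are independent and either one enables $d$. Then $U$ consists of $\hat a=(\emptyset,a)$, $\hat b=(\emptyset,b)$, $(\{\hat a\},d)$ and $(\{\hat b\},d)$.

### Two lemmas

**Lemma 1.** *Let $R$ be a finitary poset and $f:R\rightharpoonup A$ a partial function with $f[r]\in\mathcal A$ for all $r\in R$. Then there is a partial function $h:R\rightharpoonup U$ that preserves down-sets and satisfies $\ell h=f$.*

*Proof.* For each $a\in A$ and each support $Y\subseteq U$ of $a$, fix a minimal support $m(Y,a)\subseteq Y$. One exists because $Y$ is finite.

We define $h(r)$ by recursion on the size of $[r]$, so that $h[r]$ is a down-set. By induction, $Y=h[r)=\bigcup_{s<r}h[s]$ is a finite down-set with $\ell Y=f[r)$.

If $f(r)$ is undefined, leave $h(r)$ undefined, so that $h[r]=Y$. Otherwise $\ell Y\cup\{f(r)\}=f[r]\in\mathcal A$, so $Y$ is a support of $f(r)$. Put

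$$h(r)=\big(m(Y,f(r)),\,f(r)\big)\in U .$$

The strict predecessors of $h(r)$ lie in $Y$, so $h[r]=Y\cup\{h(r)\}$ is a down-set.

Every down-set of $R$ is a union of sets $[r]$, so $h$ preserves down-sets. ∎

**Lemma 2.** *Let $D$ be a down-set of $U$. If $g:D\rightharpoonup U$ preserves down-sets and, where defined, labels, then $g(u)=u$ whenever $g(u)$ is defined.*

*Proof.* We use induction on the size of $[u]$. Let $v=g(u)$. The down-set $g[u]$ contains $v$, so

$$[v)\ \subseteq\ g[u]\setminus\{v\}\ \subseteq\ g[u)\ \subseteq\ [u),$$

where the last inclusion is the induction hypothesis. Now $[v)$ is a support of $\ell(v)=\ell(u)$, and $[u)$ is a minimal one. Hence $[v)=[u)$, and so $v=u$. ∎

### Step 1: $U$ is an ese

For finite $X\subseteq U$, put $X\in\mathrm{Con}$ if and only if $\ell[X]\in\mathcal A$. Put $u\equiv v$ if and only if $\ell(u)\equiv\ell(v)$. For a down-set $x\subseteq U$, the following are equivalent:

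1. $\ell x\in\mathcal A$;
2. $\ell y\in\mathcal A$ for every down-set $y\subseteq x$, that is, $x$ labelled by $\ell$ is a realisation;
3. every finite subset of $x$ lies in $\mathrm{Con}$, that is, $x$ is a configuration.

Indeed, for any down-set $y$, the set $\ell y=\bigcup_{u\in y}\ell[u]$ is a union of members of $\mathcal A$. So (Unions) gives (1)⇒(2), with upper bound $\ell x$. It also gives (3)⇒(1), with upper bounds $\ell[X]$ for finite $X\subseteq x$. For (2)⇒(3), take $y=[X]$.

The family $\mathrm{Con}$ contains $\emptyset$ and the singletons. It is closed under subsets, by (1)⇒(3) applied to $[X]$. Adding to $X$ a predecessor of one of its members does not change $[X]$. Thus $U$ is an ese.

The labelling $\ell:I(U)\to\mathcal A$ is a map. Condition (M1) is (3)⇒(1), and (M2) and (M3) hold by the definition of $\equiv$ on $U$.

### Step 2: $(U,\ell)$ has the universal property

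Let $f:I(Q)\to\mathcal A$ be a map. Each $[q]$ is a configuration, so Lemma 1 gives $h:Q\rightharpoonup U$ preserving down-sets, with $\ell h=f$.

If $x$ is a configuration of $Q$, then $hx$ is a down-set with $\ell hx=fx\in\mathcal A$. By Step 1 it is a configuration, which proves (M1). The functions $h$ and $f$ have the same domain, and $h(q)\equiv h(q')$ if and only if $f(q)\equiv f(q')$. So $h$ inherits (M2) and (M3) from $f$.

Finally, suppose $\ell h'\equiv f=\ell h$. Since $\ell$ is total, this says exactly that $h'\equiv h$.

### Step 3: $(U,\ell)$ is $(\mathrm{er}(\mathcal A),\varepsilon)$

By Step 1, the configurations of $U$ are realisations. We make three observations about them.

**(a) Every extremal realisation is isomorphic to a configuration.** For any realisation $(R,\rho)$, Lemma 1 gives a total function $h:R\to U$ preserving down-sets, with $\ell h=\rho$. Its image is a down-set with $\ell hR=\rho R\in\mathcal A$, hence a configuration. So $h:R\to hR$ is a total map of realisations. If $R$ is extremal, this map is an isomorphism.

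**(b) Every configuration $x$ is extremal.** Let $g:x\to R$ be a total map of realisations, and take $h:R\to U$ as in (a). By Lemma 2, $hg$ is the identity on $x$. Since $g$ is surjective, it is a bijection whose inverse is the map $h:R\to hR=x$. So $g$ is an isomorphism.

**(c) For configurations $x$ and $y$, we have $y\preceq x$ if and only if $y\subseteq x$.** By Lemma 2, a map from $x$ to $y$ is a partial identity. It is surjective, so $y\subseteq x$. Conversely, if $y\subseteq x$, the partial identity with domain $y$ is a map from $x$ to $y$, since it sends a down-set $z$ to $z\cap y$.

The configurations with a greatest element are exactly the sets $[u]$. By (b) they are prime extremals. By (a) every prime extremal is isomorphic to some $[u]$, and by (c) this $u$ is unique.

Let $p_u$ be the chosen representative of the class of $[u]$. Then $u\mapsto p_u$ is a bijection from $U$ to the events of $\mathrm{er}(\mathcal A)$. It satisfies $\mathrm{top}(p_u)=\ell(u)$, and by (c),

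$$p_v\preceq p_u\iff [v]\subseteq[u]\iff v\le u .$$

On both sides, $\mathrm{Con}$ and $\equiv$ are defined from the order and the labels by the same formulas. So the bijection identifies $(U,\ell)$ with $(\mathrm{er}(\mathcal A),\varepsilon)$. Steps 1 and 2 now give the theorem. ∎

## 4. Complements

Nothing in this section is needed for the theorem.

### The unit is invertible

As in [1], we have $Q\cong\mathrm{er}(I(Q))$ for every ese $Q$. Take $\mathcal A=I(Q)$, and let $h:Q\to U$ be the map with $\ell h=\mathrm{id}_Q$ given by Step 2. Each $\ell[u]$ is a configuration of $Q$, so $\ell$ preserves down-sets. Thus $h\ell$ preserves down-sets and labels, and Lemma 2 gives $h\ell=\mathrm{id}_U$.

### Extremal realisations

Step 3 applies to infinite realisations too. It therefore also proves three preliminary results of [1].

- Every realisation has a total map onto an extremal one, namely $R\to hR$. This is [1, Lemma 4.1], whose infinite case is proved there using colimits and Zorn's lemma.
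- There is at most one map from one extremal realisation to another, since the only possible map from $x$ to $y$ is the partial identity with domain $y$. This is [1, Lemma 4.7].
- The isomorphism classes of extremal realisations, ordered by $\preceq$, form a poset isomorphic to the configurations of $\mathrm{er}(\mathcal A)$ under inclusion. This is [1, Proposition 5.1].

### The use of choice is necessary

For prime extremals, Step 3 applies Lemma 1 only to finite posets, where finitely many choices suffice. So in ZF alone the sets $[u]$ are representatives of the prime extremals, and we may take $\mathrm{er}(\mathcal A)=U$.

**Proposition.** *Over ZF, the theorem is equivalent to the statement that every family of nonempty finite sets has a choice function.*

*Proof.* The only choice in Section 3 is that of $m(Y,a)$, made among the finitely many minimal supports of $a$ inside $Y$. So this choice principle suffices.

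Conversely, let $(S_j)_{j\in J}$ be nonempty finite sets. We may assume that they are disjoint from each other and from $J$. Put $A=J\cup\bigcup_j S_j$ and

$$\mathcal A=\{x\subseteq A:\ x\cap S_j\ne\emptyset\text{ for every }j\in x\cap J\},$$

with equality as the equivalence. This family is closed under all unions and has securing chains of length at most two, so it is an ef.

Let $Q$ be the ese on $A$ whose only strict inequalities are $s<j$ for $s\in S_j$. All its finite subsets are in $\mathrm{Con}$, and its equivalence is equality. The identity function is a map $I(Q)\to\mathcal A$, so the theorem gives $h:Q\to U$ with $\ell h=\mathrm{id}$.

The only element of $U$ with label $s\in S_j$ is $(\emptyset,s)$. Hence the minimal supports of $j$ in $U$ are the singletons $\{(\emptyset,s)\}$ with $s\in S_j$. Therefore $h(j)=(\{(\emptyset,s_j)\},j)$ for a unique $s_j\in S_j$, and $j\mapsto s_j$ is a choice function. ∎
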